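# Non-Kähler deformations of Kähler forms, with and without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolman's non-Kähler manifold is a sphere bundle over $\mathbb{CP}^2$, and the classes of her symplectic forms fill the cone spanned by the first Chern class and the hyperplane class. We show that this cone consists of symplectic classes on every sphere bundle over $\mathbb{CP}^2$ with Pontryagin number $p\ge 9$. For odd $p$ it is the entire symplectic cone of the Kähler deformation class. As a consequence, the Kähler form of a toric threefold can be deformed to a symplectic form which violates the hard Lefschetz theorem. We then prove, in every dimension, that this cannot happen if the deformation preserves a Hamiltonian circle action with isolated fixed points. The property responsible also survives equivariant blow-downs.

## 1. Introduction

A compact symplectic manifold $(M^{2n},\omega)$ has the **hard Lefschetz property** if $[\omega]^{n-j}:H^j(M;\mathbb R)\to H^{2n-j}(M;\mathbb R)$ is bijective for all $j\le n$. Assume that $M$ has no odd cohomology. We say that it satisfies the **Hodge–Riemann relations** if it has the hard Lefschetz property and $(-1)^k\int x^2\omega^{n-2k}>0$ for every nonzero $x\in H^{2k}(M;\mathbb R)$ annihilated by $[\omega]^{n-2k+1}$. This holds for Kähler manifolds whose cohomology is all of type $(k,k)$. Two symplectic forms are **deformation equivalent** if a path of symplectic forms joins them. The cohomology classes of the forms in a deformation class make up its **symplectic cone**.

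Tolman constructed a six-manifold with a Hamiltonian two-torus action which has isolated fixed points and preserves no Kähler structure [T]. Goertsches, Konstantis and Zoller identified it with a sphere bundle over $\mathbb{CP}^2$ [GKZ]. Lindsay and Panov showed that her original form is compatible with no complex structure at all [LP]. Nevertheless, it has the hard Lefschetz property.

That property can be lost under deformation. Cho showed this for sphere bundles over K3 surfaces [C1]; Karshon's non-log-concave Duistermaat–Heckman measure, built over a four-torus, is closely related [Ka]. Both examples depend on a holomorphic two-form on the base. I know of no earlier example on a rational variety.

With enough symmetry, no failure is known. Karshon asked whether a Hamiltonian circle action with isolated fixed points forces the hard Lefschetz property, and Tolman asked whether it at least forces the even Betti numbers to be unimodal [B]. Cho and Kim proved hard Lefschetz for self-indexing moment maps and for six-dimensional GKM manifolds [CK1, CK2]. Unimodality is known up to dimension ten [C2].

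This paper proves one flexibility theorem and one rigidity theorem.

First, on every sphere bundle over $\mathbb{CP}^2$ with Pontryagin number $p\ge9$, we deform a Kähler form into each class of the open cone spanned by $c_1$ and the hyperplane class. For odd $p$, no other class can be reached (Theorem 4.1). Thus the symplectic cone is the same for all of these odd bundles, whereas the part permitted by the Hodge index theorem shrinks to a ray as $p$ grows. In particular, hard Lefschetz fails for a deformation of the toric Kähler form on $\mathbb P(\mathcal O\oplus\mathcal O(4))$.

Second, suppose that a Hamiltonian circle action with isolated fixed points preserves some Kähler structure. We show that every invariant symplectic form with the same isotropy weights satisfies the Hodge–Riemann relations (Theorem 6.2). The conclusion persists under equivariant blow-ups and blow-downs, in the sense of Theorem 7.1. I do not settle Karshon's question in general.

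The construction combines Schwarzenberger's description of rank two bundles by double planes [Sw], the use of holomorphic two-forms in [C1], and inflation [LM]. The rigidity theorem rests on a filtered version of the convexity of Hodge–Riemann cones. The graded version is due to Kashiwara and Kawai [KK]; see also [LS, LZ].

In Section 2, we review sphere bundles and their coupling forms.

In Section 3, we construct the new symplectic forms.

In Section 4, we compute the symplectic cone.

In Section 5, we develop a criterion for the Hodge–Riemann relations.

In Section 6, we apply it to invariant symplectic forms.

In Section 7, we extend both results to further manifolds.

## 2. Sphere bundles

In this section, we collect the facts about sphere bundles which we need.

Let $\omega_0$ be the Fubini–Study form on $\mathbb{CP}^2$ in the hyperplane class $h$. Every oriented sphere bundle over $\mathbb{CP}^2$ is the projectivization of a complex rank two bundle $E$. It is determined by its **Pontryagin number** $p=\int (c_1(E)^2-4c_2(E))$, which may be any integer congruent to $0$ or $1$ modulo $4$. Denote the total space by $X_p$, and the first Chern class of its vertical tangent bundle by $\xi$. We omit pull-backs from the base in our notation. Then
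$$\xi^2=p\,h^2,\qquad \int h^2\xi=2,\qquad c_1(X_p)=3h+\xi. \tag{1}$$

An $SO(3)$ connection determines a closed two-form $\Omega$ in the class $\xi$, the **coupling form** [GLS]. It restricts to an area form on each fiber, and it makes the horizontal and vertical spaces orthogonal.

Suppose that over an open set the connection is induced from a line bundle $\Lambda$ with Chern form $F$, so that the sphere bundle there is $\mathbb P(\Lambda\oplus\mathbb C)$. Then the horizontal part of $\Omega$ is $\mu F$, where $\mu\in[-1,1]$ is the height function on the fiber. Hence, for a two-form $\beta$ on the base,
$$\Omega+\beta \text{ is nondegenerate}\iff \beta+\mu F\text{ is nondegenerate for all }\mu\in[-1,1]. \tag{2}$$
Over the same set, the Pontryagin form is $F\wedge F$.

For any compact family of connections and of symplectic forms $\beta$, the forms $\Omega+\lambda\beta$ are symplectic for all large $\lambda$. Since connections form an affine space, the forms $\Omega+\lambda\omega_0$ with $\lambda\gg0$ lie in a single deformation class, which we call **standard**. It contains Kähler forms, because $E$ has a holomorphic structure [Sw].

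**Example 2.1.** The manifold $X_{k^2}=\mathbb P(\mathcal O\oplus\mathcal O(k))$ is toric, and $\lambda h+\xi$ is a toric Kähler class exactly if $\lambda>k$. One of the two manifolds which Tolman glues together is $X_9$.

**Example 2.2.** Tolman's manifold is $X_5$. Up to scale, the classes of her forms are the $\lambda h+\xi$ with $\lambda>3$ [LP, Theorem 1.1].

**Lemma 2.3.** *If $\lambda^2=p$, the class $\lambda h+\xi$ does not have the hard Lefschetz property. If $\lambda^2\le p$, it is not a Kähler class for any complex structure on $X_p$.*

*Proof.* By (1), the form $\int xy(\lambda h+\xi)$ on $H^2$ has matrix $\begin{pmatrix}2&2\lambda\\2\lambda&2p\end{pmatrix}$ in the basis $h,\xi$. It is degenerate if $\lambda^2=p$ and definite if $\lambda^2<p$. A Kähler structure would have $h^{2,0}=0$, since $b_2=2$. The Hodge index theorem would then give signature $(1,1)$. ∎

## 3. Constructing the forms

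In this section, we construct symplectic forms in the classes $\lambda h+\xi$ for all $\lambda>3$. The idea is that curvature of type $(2,0)+(0,2)$ never violates (2), however large it is. The plane has no holomorphic two-form, but its branched double covers do.

**Lemma 3.1.** *Let $p\ge9$ be congruent to $0$ or $1$ modulo $4$. There is a double cover $f:Y\to\mathbb{CP}^2$ branched along a smooth sextic, and a unitary line bundle $L\to Y$ with Chern form $\frac j2f^*\omega_0+\sigma$. Here $j\in\{0,1\}$, the form $\sigma$ is the real part of a holomorphic two-form, and $p=9+2\int_Y\sigma^2$.*

*Proof.* If $p=9$, take any smooth sextic and the trivial bundle. Otherwise write $p=9-j+4m$ with $m\ge1$. Let $e_1,f_1$ and $e_2,f_2$ be standard bases of two orthogonal hyperbolic planes in the K3 lattice. Set
$$H=e_1+f_1,\qquad \ell=je_1+e_2+mf_2,\qquad \sigma=\ell-\tfrac j2H.$$
Then $H^2=2$, $\sigma\cdot H=0$ and $\sigma^2=2m-j/2>0$.

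The real orthogonal complement of $H$ and $\sigma$ has signature $(1,19)$. Choose in it a vector $\sigma'$ with $\sigma'^2=\sigma^2$ which is orthogonal to no nonzero rational vector of that complement. By surjectivity of the period map, some K3 surface $Y$ has a holomorphic two-form in the class $\sigma+i\sigma'$ [H].

The Picard group of $Y$ is $\mathbb ZH$. After changing the sign of the marking if necessary, $H$ is ample. A K3 surface whose Picard group is generated by a class of square two is a double plane branched along a smooth sextic [H]. Finally, choose $L$ with $c_1(L)=\ell$, and give it a connection with the prescribed curvature. ∎

**Theorem 3.2.** *If $p\ge9$ and $\lambda>3$, then the standard deformation class on $X_p$ contains a form in the class $\lambda h+\xi$.*

*Proof.* Take $Y$ and $L$ from Lemma 3.1. Let $D$ be the sextic, $R=f^{-1}(D)$, and $\iota$ the covering involution. Since $\mathbb{CP}^2$ has no holomorphic two-form, $\iota^*\sigma=-\sigma$.

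*Step 1: a map which collapses a tube.* By the symplectic neighborhood theorem, $D$ has a tubular neighborhood $\{s<s_2\}$ on which
$$\omega_0=ds\wedge\theta+(1-6s)\,\omega_D,\qquad d\theta=-6\,\omega_D .$$
Here $\omega_D$ is the pull-back of $\omega_0|_D$, $s$ is $\pi$ times the squared radius, and $\theta$ is a connection form of period one. Fix $0<s_1<s_2$.

Choose a nondecreasing function $\chi(s)$ which equals $0$ near $s=0$ and equals $1$ on a neighborhood of $\{s\ge s_1\}$. Then
$$\tau=d((\chi-1)\theta)=\chi'\,ds\wedge\theta+6(1-\chi)\,\omega_D$$
extends smoothly to a Thom form of $D$. Thus $[\tau]=6h$.

Choose $g(s)$ which vanishes on $[0,s_1]$, has positive derivative on $(s_1,s_2)$, equals $s$ near $s_2$, and has a smooth fourth root. Let $\psi:\mathbb{CP}^2\to\mathbb{CP}^2$ be the radial map $s\mapsto g(s)$, extended by the identity. It collapses the tube $N=\{s\le s_1\}$ onto $D$, and it maps the complement of $N$ diffeomorphically onto the complement of $D$. On $\{s<s_2\}$,
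$$\psi^*\omega_0=g'\,ds\wedge\theta+(1-6g)\,\omega_D .$$
These formulas show that
$$a\,\tau+b\,\psi^*\omega_0+c\,\omega_0\quad\text{is symplectic whenever } a,b\ge0,\ c>0. \tag{3}$$

The map $\psi$ lifts to an $\iota$-equivariant map $\tilde\psi:Y\setminus R\to Y$, and this lift is smooth. To see this, let $y$ be a local holomorphic equation for $D$, so that $\sqrt y$ is a coordinate on $Y$. In polar coordinates $y=\sqrt s\,y_1$, where $y_1$ is a nowhere vanishing smooth function of the base point, the angle, and $\sqrt s$. So the pull-back of $\sqrt y$ is $g^{1/4}$ times a smooth function.

*Step 2: the bundle.* The sphere bundle $P=\mathbb P(L\oplus\iota^*L)\to Y$ has a connection induced from a line bundle with Chern form $2\sigma$. The involution lifts to $P$ by exchanging the summands, and the lift preserves the connection.

Over $R$, the two summands are canonically equal, together with their connections. Hence $P|_R=R\times\mathbb{CP}^1$ with the product connection, and $\iota$ acts on it by a fixed half-turn $\rho$.

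Therefore $\tilde\psi^*P$ descends to a sphere bundle with connection over $\mathbb{CP}^2\setminus D$. Over $N\setminus D$, this is the flat bundle associated to the double cover by $\rho$. Using the circle of rotations about the axis of $\rho$, we write it there as $\mathbb P(\Lambda\oplus\mathbb C)$, where $\Lambda$ is the flat line bundle with holonomy $\pm1$ defined by the cover.

Concretely, $\Lambda$ is $\mathcal O(3)$, with the connection whose square makes the normalized equation of $D$ a parallel section of $\mathcal O(6)$. Now $\mathcal O(6)=\mathcal O(D)$ has a smooth connection over $N$ with Chern form $\tau$ which agrees with this flat one near $\partial N$. We use its square root over $N$ in place of the flat connection.

We have obtained a smooth sphere bundle with connection over all of $\mathbb{CP}^2$. Locally it is induced from a line bundle with Chern form
$$F=\tfrac12\tau\ \text{ on }N,\qquad F=\pm2\tilde\psi^*\sigma\ \text{ off } N.$$
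Both expressions vanish on $\partial N$. The Pontryagin number is $\frac14\int\tau^2+\frac12\int_Y4\sigma^2=p$, so the total space is $X_p$.

*Step 3: the form.* Fix $t_0$ with $0<t_0<(\lambda-3)/2$. For $0<\epsilon<1$ and $t\ge t_0$, set
$$\omega_t=\Omega+\tfrac12\tau+t(\psi^*\omega_0+\epsilon\,\omega_0).$$
We check (2). Over $N$, the form to be tested is $\frac{1+\mu}2\tau+t(\psi^*\omega_0+\epsilon\omega_0)$, which is nondegenerate by (3).

Over the closure of the complement of $N$, we work on the double cover. There the form to be tested is $t(\gamma_\nu+\epsilon\omega_0)$, where
$$\gamma_\nu=\tilde\psi^*(f^*\omega_0+\nu\sigma),\qquad|\nu|\le 2/t_0 .$$
By type, $(f^*\omega_0+\nu\sigma)^2=f^*\omega_0^2+\nu^2\sigma^2$, and $\sigma^2\ge0$. So $\gamma_\nu^2\ge0$, with strict inequality off $N$. Along $\partial N$ we have $\gamma_\nu=\omega_D$, because $\sigma$ pulls back to zero on the complex curve $R$. Hence $\gamma_\nu\wedge\omega_0>0$ on a neighborhood of $\partial N$ which does not depend on $\nu$. Consider
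$$(\gamma_\nu+\epsilon\omega_0)^2=\gamma_\nu^2+2\epsilon\,\gamma_\nu\wedge\omega_0+\epsilon^2\omega_0^2 .$$
This is positive on that neighborhood. On the remaining compact set, $\gamma_\nu^2$ has a positive lower bound, so the sum is positive for small $\epsilon$.

Fix such an $\epsilon$. Then $\omega_t$ is symplectic for every $t\ge t_0$. Its class is $(3+t(1+\epsilon))h+\xi$, which equals $\lambda h+\xi$ for some $t\ge t_0$.

Finally, let $t$ become large. By (3), the segment from $\frac1{2t}\tau+\psi^*\omega_0+\epsilon\omega_0$ to $\omega_0$ lies in a compact family of symplectic forms which does not depend on $t\ge t_0$. So $\omega_t$ is in the standard deformation class. ∎

## 4. The symplectic cone

In this section, we show that the bound $\lambda>3$ is sharp when $p$ is odd.

**Theorem 4.1.** *Let $p\ge9$. The symplectic cone of the standard deformation class on $X_p$ contains*
$$\{\,a\,c_1(X_p)+b\,h\mid a>0,\ b>0\,\}.$$
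*If $p$ is odd, the two cones are equal.*

*Proof.* The first claim is Theorem 3.2. For the second, we use genus zero Gromov–Witten invariants. In dimension six these are constant on a deformation class, and a nonzero homology class with a nonzero invariant has positive area [MS].

Since $p$ is odd, we may write $X_p$ as the bundle of lines in $E$, with $c_1(E)=-3h$. A unitary connection on $E$ defines an almost complex structure $J$ on $X_p$ which makes the projection holomorphic. It is tamed by $\Omega+\lambda\omega_0$ for large $\lambda$. The only $J$-curves in the fiber class are the fibers. They are regular, and one passes through each point. So the fiber class has positive area throughout the deformation class.

Let $A$ be the homology class with $h\cdot A=1$ and $\xi\cdot A=-3$; thus $c_1\cdot A=0$. A stable $J$-sphere in this class projects onto a line $l$. It consists of a section over $l$, given by a holomorphic subbundle of $E|_l$ of some degree $d\ge0$, together with $d$ fibers. Pairs consisting of a line and such a subbundle have expected complex dimension $-2d$.

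For a generic connection, these spaces of pairs are cut out transversally. Indeed, varying the connection by $\alpha$ varies the equation $\bar\partial u=0$ by $\alpha^{0,1}u$, and these variations span the cokernel whenever $u\ne0$. So only $d=0$ occurs.

The moduli space is therefore the finite, transversally cut out set of pairs $(l,[u])$ with $0\ne u\in H^0(E|_l)$. Each pair is a regular $J$-curve, since lines are regular in the plane and $H^1(E|_l)=H^1(E|_l/\mathcal O u)$. The family of Cauchy–Riemann operators on $E|_l$, parametrized by the dual plane, has index $-1$. By the Thom–Porteous formula for Fredholm families [Ko], the signed count is $c_2(-\mathrm{Ind})$.

The incidence variety is a divisor of bidegree $(1,1)$ in the product of the plane and its dual. Hence
$$\mathrm{Ind}=\chi(E)\,\mathcal O-\chi(E(-1))\,\mathcal O(-1).$$
Riemann–Roch gives $\chi(E(-1))=(p+3)/4$. So the invariant of $A$ is
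$$\binom{(p+3)/4}{2}\neq0 .$$
The class $a\,c_1+b\,h$ gives area $2a$ to the fiber and area $b$ to $A$. Both must be positive. ∎

**Corollary 4.2.** *For every $k\ge4$, a toric Kähler form on $\mathbb P(\mathcal O\oplus\mathcal O(k))\to\mathbb{CP}^2$ is deformation equivalent to a symplectic form without the hard Lefschetz property. The symplectic cone contains an open set of classes which are not Kähler for any complex structure.*

*Proof.* Apply Theorem 3.2 and Lemma 2.3 with $3<\lambda\le k$. ∎

*Remark.* On each of these rational threefolds, $c_1$ is a limit of symplectic classes, and $c_1^3=54+2p$ is unbounded. In contrast, a projective threefold with $c_1$ nef and big has $c_1^3\le72$ [P], which is the value for $p=9$.

## 5. The positivity criterion

In this section, we develop the linear algebra for the rigidity theorem.

Let $V$ be a finite dimensional real vector space with a filtration $0=F_{-1}\subset F_0\subset\dots\subset F_n=V$. A symmetric bilinear form $Q$ is **polarized** if it is nondegenerate on each $F_k$, and $(-1)^kQ$ is positive definite on $F_k\cap F_{k-1}^\perp$. This is an open condition, and it is preserved by orthogonal sums and tensor products.

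Fix a basis adapted to the filtration. Let $D_k$ be the absolute value of the Gram determinant on $F_k$, and let $D=\prod_{k=0}^n D_k$. A limit of polarized forms is polarized exactly if $D\ne0$.

Now let $V$ be a commutative algebra with $F_jF_k\subset F_{j+k}$, and let $I:V\to\mathbb R$ be linear. For $a\in F_1$, define
$$Q_a(x,y)=I(xy\,e^a),\qquad U=\{a\in F_1\mid Q_a\text{ is polarized}\}.$$

**Lemma 5.1.** *Each $\log D_k$ is concave on every segment in $U$. Each connected component of $U$ is convex.*

*Proof.* Along a segment $a_0+Ta$ in $U$, the Gram matrix satisfies $G'=Ga$, where $a$ also denotes multiplication by $a$. Gram–Schmidt gives $G=L^t\Delta L$. Here $L-1$ strictly lowers degree, and $\Delta$ is block diagonal with $(-1)^k\Delta_k$ positive definite. Let $*$ denote the adjoint for the inner product $\bigoplus(-1)^k\Delta_k$, and put $A=\Delta^{-1}\Delta'$, so that $A^*=A$. The equation $G'=Ga$ becomes
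$$LaL^{-1}=\Delta^{-1}(L'L^{-1})^t\Delta+A+L'L^{-1}.$$

The degree-raising part of the left side is the constant operator $\Theta$ which $a$ induces on $\operatorname{gr}V$. Hence $L'L^{-1}=-\Theta^*$ and $LaL^{-1}=\Theta+A-\Theta^*$. Since $(LaL^{-1})'=[L'L^{-1},LaL^{-1}]$, we obtain the Toda equations
$$A'=[\Theta,\Theta^*],\qquad(\Theta^*)'=[\Theta^*,A]. \tag{4}$$
Taking the trace over the degrees at most $k$ gives $(\log D_k)''=-\|\Theta_k\|^2$. Here $\Theta_k$ is the restriction of $\Theta$ to degree $k$, and the norm is Hilbert–Schmidt.

Let $K$ be a component of $U$. The pairs in $K\times K$ whose connecting segment lies in $U$ form a nonempty open set. On such a segment, $D$ is bounded below by the smaller of its endpoint values. So this set is also closed, and it is all of $K\times K$. ∎

We will use the following observation several times.

(∗) *Suppose that positive log-concave functions, defined on intervals which exhaust $(0,\infty)$, converge pointwise to the absolute value of an analytic function that is not identically zero. Then the limit has no zeros.*

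Indeed, the zeros of the limit are isolated, and its value at any point of an interval is at least the smaller of its endpoint values.

**Lemma 5.2.** *Let $V=\bigoplus_{k=0}^nV^k$ be a graded algebra with Poincaré duality and integral $I$, and let $F_k=\bigoplus_{j\le k}V^j$. A class $a\in V^1$ satisfies the Hodge–Riemann relations exactly if $a\in U$. In this case, for $2k\le n$,*
$$D_k(a)=c_k\prod_{j\le k}|\det B_j(a)|,$$
*where $B_j(a)(x,y)=I(xy\,a^{n-2j})$ on $V^j$, and $c_k>0$ does not depend on $a$.*

*Proof.* We first show that $a\in U$ implies hard Lefschetz. Decompose $V$ into homogeneous Jordan strings for $a$. Suppose that a string starts at $x$ in degree $i$ and ends in degree $j$, with $i+j<n$. Then $e^ax$ has degree less than $n-i$, so $x$ is in the kernel of $Q_a|_{F_i}$. Thus, if $a\in U$, every string has $i+j\ge n$. Since $\dim V^k=\dim V^{n-k}$, equality holds for every string, as required.

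Given hard Lefschetz, $Q_a$ is the orthogonal sum over $i$ of the forms $B_i|_{\text{primitive}}\otimes S_{n-2i}$. Here
$$S_m=\big(1/(m-\alpha-\beta)!\big)_{0\le\alpha,\beta\le m},$$
and $1/l!=0$ for $l<0$. Reversing the columns of the leading minor of size $k+1$ gives Aitken's determinant for the number of standard Young tableaux on a $(k+1)\times(m-k)$ rectangle, up to a positive factor. So that minor has sign $(-1)^{k(k+1)/2}$, and $S_m$ is polarized. This proves the equivalence.

In a Lefschetz basis, both sides of the formula are constant multiples of $\prod_{i\le k}|\det B_i|_{\text{primitive}}|^{k-i+1}$. Both transform in the same way under graded changes of basis. ∎

The next lemma is a close relative of Schmid's theorem on limits of polarized Hodge structures [Sc]. We give a direct proof.

**Lemma 5.3.** *Assume that $n\ge1$, that $I(F_{n-1})=0$, and that $I$ induces Poincaré duality on $\operatorname{gr}V$. If $Ta\in U$ for all small $T>0$, then the image $\bar a$ of $a$ in $\operatorname{gr}^1V$ satisfies the Hodge–Riemann relations.*

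*Proof.* Multiply the basis vectors of degree $j$ by $T^{j-n/2}$. As $T\to0$, the form $Q_{Ta}$ then converges to the form $Q_{\bar a}$ on $\operatorname{gr}V$. Let $d_j=\dim\operatorname{gr}^jV$, and let $W$ act by $2j-n$ in degree $j$. We get
$$D(Ta)=T^{m_0}\big(D(\bar a)+o(1)\big),\qquad m_0=\sum_{k=0}^n\sum_{j\le k}(n-2j)d_j=\tfrac12\|W\|^2 .$$
Let $m\ge m_0$ be the order of vanishing of $D(Ta)$ at $T=0$. By Lemma 5.2, it is enough to show that $m\le m_0$.

Put $\mathcal N=\|\Theta\|^2=-(\log D)''$. By (4),
$$\mathcal N'=\langle[A,\Theta],\Theta\rangle,\qquad \mathcal N''=\|[\Theta,\Theta^*]\|^2+\|[A,\Theta]\|^2 .$$
Also $\operatorname{tr}(W[\Theta,\Theta^*])=2\mathcal N$. Two applications of the Cauchy–Schwarz inequality give
$$(\log \mathcal N)''\ \ge\ \frac{\|[\Theta,\Theta^*]\|^2}{\mathcal N}\ \ge\ \frac{2\mathcal N}{m_0}.$$
Near $T=0$, the function $\mathcal N$ is $m/T^2$ plus an analytic function. Comparing leading terms gives $2\ge2m/m_0$. ∎

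## 6. Varying an invariant symplectic form

In this section, we show that a circle action with isolated fixed points rules out the behavior of Corollary 4.2.

Let the circle act on a compact connected symplectic manifold $(M^{2n},\omega)$ with moment map $\phi$ and isolated fixed points. At a fixed point $x$, let $i(x)$ be the number of negative weights, and let $e_x$ be the product of all the weights.

Let $V$ be the algebra of real functions on the fixed set. Let $F_k\subset V$ be the image of $H^{2k}_{S^1}(M;\mathbb R)$, with the equivariant parameter set equal to one. Define $I(u)=\sum_xu(x)/e_x$. By Kirwan's theorems [Ki] and localization, $\operatorname{gr}V=H^*(M;\mathbb R)$, $I(F_{n-1})=0$, and $I$ induces integration over $M$. With our signs, $a=-\phi\in F_1$ represents $[\omega]$.

**Definition 6.1.** The action is **positive** if $Ta\in U$ for all $T>0$.

Adding a constant to $\phi$ does not affect this condition.

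**Theorem 6.2.** *Consider a Hamiltonian circle action with isolated fixed points on a compact connected symplectic manifold $(M,\omega)$.*

1. *If the action is positive, then $(M,\omega)$ satisfies the Hodge–Riemann relations, and in particular hard Lefschetz.*
2. *If there is an invariant complex structure compatible with $\omega$, then the action is positive.*
3. *If the action is positive, then it is positive for every invariant symplectic form with the same weights at the fixed points. This includes every form joined to $\omega$ by a path of invariant symplectic forms.*

*Proof.* The first claim is Lemma 5.3.

We next prove the third claim. Morse theory gives classes $\alpha_x\in F_{i(x)}$ with $\alpha_x(x)=1$, which vanish at every other fixed point $y$ with $\phi(y)\le\phi(x)$. They form an adapted basis [Ki, GT]. By subtracting classes attached to higher points, we may arrange in addition that $\alpha_x(y)=0$ whenever $y\ne x$ and $i(y)\le i(x)$.

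Restriction from $F_k$ to the points with $i\le k$ is bijective. So this normalized basis depends only on the filtration and on the function $i$. The same is therefore true of the open convex cone
$$C=\{b\in F_1\mid b(y)<b(x)\text{ whenever }y\ne x\text{ and }\alpha_x(y)\ne0\}.$$
In particular, $C$ contains the negative of the moment map of every form in the third claim. Such moment maps exist because $H^1(M;\mathbb R)=0$.

For $b\in C$, the Gram matrix of $Q_{Tb}$ in the basis $e^{-Tb(x)/2}\alpha_x$ converges to $\operatorname{diag}(1/e_x)$ as $T\to\infty$, locally uniformly in $b$. The limit is polarized, since $e_x$ has sign $(-1)^{i(x)}$. Hence there is one component $K$ of $U$ such that, for every $b\in C$, we have $Tb\in K$ for all large $T$.

If the action is positive for $\omega$, then $0$ lies in the closure of $K$. By Lemma 5.1, $K$ is open and convex. It therefore contains the whole ray $\{Tb\mid T>0\}$ for every $b\in C$. This proves the third claim.

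For the second claim, normalize $\phi\le0$ and take an integer $N\ge n$. Let $M_N$ be the reduction of $(M,T\omega)\times\mathbb C^{N+1}$ by the diagonal circle at level $N$. This is a Kähler bundle over $\mathbb{CP}^N$ with fiber $M$. It has a Hamiltonian holomorphic circle action with isolated fixed points, so its cohomology is of type $(k,k)$ [CL]. Thus it satisfies the Hodge–Riemann relations for all $T>0$.

For $k\le N$ we have $H^{2k}(M_N)=F_k$. The Lefschetz forms of $M_N$ are
$$B_k(u,u')=I\big(uu'\,(N+Ta)^{N+n-2k}\big).$$
By Lemmas 5.1 and 5.2, $\prod_{k\le n}|\det B_k|$ is log-concave in $T$. As $N\to\infty$, the form $N^{-(N+n-2k)}B_k$ converges to $Q_{Ta}|_{F_k}$. We already know that $Ta\in U$ for large $T$. By (∗), $D(Ta)$ never vanishes, so $Ta\in U$ for all $T>0$. ∎

*Remark.* If the answer to Karshon's question is affirmative in all dimensions, then every such action is positive. Indeed, the forms $B_k$ above are then nondegenerate for all $T>0$. For one large $T$ and all large $N$, they have signature $\sum_{j\le k}(-1)^jb_{2j}(M)$. For $k\le n$ this follows from the convergence above, and for $k\ge n$ it follows from $F_k=V$. These are the signatures which express the Hodge–Riemann relations on $M_N$. They persist for all $T$, and the proof of the second claim applies.

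## 7. More examples

In this section, we enlarge the scope of both theorems. We begin with the rigid side.

**Theorem 7.1.** *Let $M$ be as in Section 6, and let $Z\subset M$ be a compact connected invariant symplectic submanifold of codimension $2r\ge4$. Assume that the action on a small equivariant blow-up $\tilde M$ along $Z$ has isolated fixed points. Then $\tilde M$ is positive exactly if $M$ and $Z$ are both positive.*

*Proof.* The blow-up of size $\epsilon$ has equivariant class $a+\epsilon v$, where $-v$ is dual to the exceptional divisor. Over a fixed point $x\in Z$ with normal weights $w_1,\dots,w_r$, there are $r$ fixed points. At these, $v$ takes the distinct values $-w_i$. Let $\partial_x$ denote the divided difference at these values, so that $\partial_x(v^m)=0$ for $0\le m<r-1$ and $\partial_x(v^{r-1})=1$. The blow-up formula and localization give
$$F_k(\tilde M)=F_k(M)\oplus\bigoplus_{j=1}^{r-1}v^jF_{k-j}(Z),\qquad 
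I(u)=\sum_{x\notin Z}\frac{u(x)}{e_x}-\sum_{x\in Z}\frac{\partial_x(u/v)}{e^Z_x}.$$
Here $e^Z_x$ is the product of the weights along $Z$. We take two limits of $Q_{Ta+\epsilon v}$.

*The limit $\epsilon\to0$.* Multiply $v^j$ by $\epsilon^{j-r/2}$ for $1\le j<r$, and expand $e^{\epsilon v}$. Locally uniformly in $T$, the form converges to
$$Q^M_{Ta}\oplus\big(Q^Z_{Ta}\otimes S\big),\qquad S(v^j,v^l)=-1/(r-j-l)!\,. \tag{5}$$
The form $S$ is $-S_{r-2}$ with degrees shifted by one, so it is polarized.

Assume that $\tilde M$ is positive. By Theorem 6.2 and Lemma 5.1, $D(Ta+\epsilon v)$ is positive and log-concave in $T$ as long as $\epsilon/T$ is small. The form (5) is polarized for large $T$. By (∗), it is polarized for all $T>0$. Hence $M$ and $Z$ are positive.

*The limit $T\to\infty$.* Use the Morse bases of $M$ and $Z$, scaled as in the proof of Theorem 6.2. Locally uniformly in $\epsilon$, the form converges to an orthogonal sum over the fixed points of $M$. A point $x\notin Z$ contributes $1/e_x$ in degree $i(x)$. A point $x\in Z$ contributes $1/e^Z_x$ times the form
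$$q_\epsilon(u,u')=-\partial_x(uu'e^{\epsilon v}/v)$$
on polynomials in $v$ of degree less than $r$, with degrees shifted by the number of negative weights along $Z$. Before the shift, $v^j$ has degree $j$ for $j\ge1$, and the degree of $1$ is the number of negative $w_i$.

We claim that $q_\epsilon$ is polarized for all $\epsilon>0$. It depends only on the $w_i$, so we may take $M=\mathbb{CP}^r$ and $Z$ a point. Then $Ta+\epsilon v$ is a Kähler class for $0<\epsilon<T$, and so $D(Ta+\epsilon v)$ is positive and log-concave in $\epsilon$. The rescaling which led to (5) shows that $q_\epsilon$ is polarized for small $\epsilon$. The claim now follows from (∗).

Finally, assume that $M$ and $Z$ are positive. By (5), there is one component $K_1$ of $U$ which contains $Ta+\epsilon v$ for every $T>0$ and all sufficiently small $\epsilon>0$. Its closure contains the ray $\mathbb R_{\ge0}\,a$. By convexity, $K_1+\mathbb R_{\ge0}\,a\subset K_1$.

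Let $K$ be the component for $\tilde M$ found in the proof of Theorem 6.2. It contains a ray in the direction $a+\delta v$ for every small $\delta>0$. So also $K+\mathbb R_{\ge0}\,a\subset K$.

Thus there are fixed $\epsilon_1,\epsilon_2>0$ with $Ta+\epsilon_1v\in K_1$ and $Ta+\epsilon_2v\in K$ for all large $T$. By the claim, the segment between these two points lies in $U$ for large $T$. Hence $K=K_1$. So $0$ is in the closure of $K$, and $\tilde M$ is positive. ∎

Consequently, we may begin with Kähler actions and repeatedly deform the invariant form, blow down, or blow up along positive centers. As long as the fixed points remain isolated, every manifold obtained in this way satisfies the Hodge–Riemann relations.

Some hypothesis on the fixed set is necessary, even for toric manifolds. Give $X_{36}$ a form from Theorem 3.2 with $3<\lambda<\sqrt{12}$. Give the toric fourfold $\mathbb P(\mathcal O\oplus\mathcal O(h))\to X_{36}$ a coupling form with small fibers. Rotation of the fibers is Hamiltonian, and the form deforms through invariant forms to a toric Kähler form. By (1), the Duistermaat–Heckman density is proportional to $(\lambda+t)^2+12$ for $t$ in a short interval about $0$. This is strictly log-convex, whereas Kähler actions have log-concave densities [G].

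Finally, the construction of Section 3 applies over every projective surface $B$. Choose a Kähler form $\omega_0$ and a smooth connected curve $D$, dual to a large even multiple of an integral class $[\omega_0]$. The double cover $f:Y\to B$ then has a nonzero anti-invariant holomorphic two-form. By Dirichlet's approximation theorem, there are integral anti-invariant classes $\sigma+\eta$, with $\sigma$ of type $(2,0)+(0,2)$, such that $\sigma^2\to\infty$ and $\eta\to0$.

Anti-invariant classes vanish on the ramification curve $R$. So we may represent $\eta$ by small anti-invariant forms which vanish on a fixed neighborh␣ood of $R$. Then $f^*\omega_0+\nu(\sigma+\eta)$ tames the complex structure off $R$ for $|\nu|\le2$, and $\sigma+\eta$ pulls back to zero on $R$. Apart from anti-invariance and integrality, these are the only properties of $\sigma$ used in the proof of Theorem 3.2, taken with $t_0=1$.

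We obtain sphere bundles over $B$ with $p\to\infty$, and symplectic forms on them in the classes $\xi+\beta_t$, where $\beta_t=\frac12[D]+t[\omega_0]$ and $t\ge2$. The computation of Lemma 2.3 shows that hard Lefschetz fails when $\int\beta_t^2=p$. Hence every projective surface carries sphere bundles on which the usual small-fiber symplectic forms deform to forms without the hard Lefschetz property.
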